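# The equation of state and other scaling functions of the three-dimensional Ising model from the critical torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for the nearest-neighbour Ising and $\phi^4$ models in three dimensions, finite-size scaling at the single point $T=T_c$, $H=0$ implies scaling in the infinite volume. The hypothesis is that the critical density of states on a torus, as a function of the rescaled energy and magnetization, has a weak limit. The scaling functions of the magnetization and the susceptibility then exist, and we express them through this limit. Suppose that the limit also counts the coexisting phases correctly. Then the scaling function of the correlation length exists, and the ratios $C^+/C^-$, $R_\chi$, $Q_c$ and $Q_2$ are finite, positive and universal. Moreover, the equation of state is infinitely differentiable across $T_c$, and the scaling function of the susceptibility has a peak above $T_c$. The proofs rest on two estimates that need no scaling hypothesis. They give the infinite-volume free energy and correlation length, with error bounds, in terms of partition functions of finite tori.

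*Keywords:* Ising model; Equation of state; Finite-size scaling; Transfer matrix; Universal amplitude ratios

## 1 Introduction

Near its critical point the three-dimensional Ising model is expected to be governed by a few scaling functions, shared by its whole universality class [1, 2]. Engels, Fromme and Seniuch [3] obtained those of the magnetization, the susceptibility and the correlation length by simulating an improved $\phi^4$ model. They also measured four amplitude ratios and tested the parametrization of Ref. [4]. Series expansions [5, 6] and later simulations [7, 8] give more accurate numbers, for example $C^+/C^-=4.713(7)$ [7] and $z_p=1.9770(23)$ for the position of the susceptibility peak [8].

All these determinations presuppose that the scaling functions exist. The simulations also rely on empirical criteria for when a lattice is large enough. Rigorous progress in three dimensions has concentrated on the critical isotherm. Pei [9] proved a power-law upper bound on the magnetization there. Li, Mei and Xia [10], using a bubble bound of Huang, determined it up to constant factors in terms of the critical two-point function. We know of no proof that the scaling functions exist in three dimensions, even with the critical point taken as understood.

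There are two obstacles. First, finite-size scaling concerns lattices whose size $L$ is comparable to the correlation length, whereas the equation of state requires $L\to\infty$ to be taken first. Second, convergence in law at $T_c$ does not by itself control the rare fluctuations that dominate once the temperature or the field is changed. Here we remove both obstacles. The resulting scaling theorems are conditional on hypotheses about the critical point, stated in Section 2, which we do not prove. The finite-size estimates behind them, Theorems 3 and 4, are unconditional.

Our hypothesis combines the finite-size scaling of Privman and Fisher [11] with the joint energy–magnetization distribution of Bruce and Wilding [12]. Bruce [13] related the tails of the critical distribution to the bulk free energy heuristically. In two dimensions, Camia, Garban and Newman [14] constructed the limit in a field by reweighting the critical one. Two-sided bounds from positive transfer matrices go back at least to Calkin and Wilf [15], and our repeated exchange of lattice directions is in the spirit of the modular argument of Ref. [16]. Exponentially small corrections to the torus free energy were proved at low temperatures by Borgs and Kotecký [17].

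We use the model of Ref. [3]. On a periodic lattice with sides $\mathbf L=(L_1,L_2,L_3)$ and volume $|\mathbf L|$,

$$Z(\mathbf L)=\int\prod_x d\phi_x\,e^{-\phi_x^2-\lambda(\phi_x^2-1)^2}\;e^{J\mathcal E+H\mathcal M},\qquad \mathcal E=\sum_x\sum_{i=1}^3\phi_x\phi_{x+e_i},\quad \mathcal M=\sum_x\phi_x. \tag{1}$$

Here $J=1/T>0$ and $\lambda>0$ is arbitrary. The Ising model, with $\phi_x=\pm1$, is included. We put

$$p(\mathbf L)=\frac{\log Z(\mathbf L)}{|\mathbf L|},\qquad p=\lim_{\mathbf L\to\infty}p(\mathbf L),\qquad c(\mathbf L)=\log Z(\mathbf L)-|\mathbf L|\,p, \tag{2}$$

and write $Z_L,p_L,c_L$ for cubes of side $L$. The magnetization and the susceptibility are $M=\partial_Hp$ and $\chi=\partial_H^2p$, taken as limits from the right at $H=0$.

The transfer matrix for a cross-section $A=(a,b)$ has eigenvalues $\Lambda_A\kappa_i$, with $1=\kappa_0>\kappa_1\ge\kappa_2\ge\dots$. We use the transfer-matrix definition of the exponential correlation length,

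$$\xi_A=-1/\log\kappa_1,\qquad \xi=\lim_{N\to\infty}\xi_{(N,N)}. \tag{3}$$

The existence of this limit is part of what we prove.

Section 2 states the hypotheses and the main results. Section 3 contains the finite-size bounds, from which Section 4 derives the equation of state. The correlation length and its scaling function are treated in Sections 5 and 6, and the critical amplitudes in Section 7. Section 8 sums up.

## 2 Critical Behaviour and Scaling Functions

For a shape $n\in\{1,2,3\}^3$, consider the torus with sides $nL$ at $J=J_c$, $H=0$. Define a finite measure on the plane with coordinates $(\varepsilon,m)$ by

$$\mu_{n,L}=e^{c(nL)}\times\text{law of }\Big(L^{-y_t}\big(\mathcal E-e_c|nL|\big),\;L^{-y_h}\mathcal M\Big). \tag{4}$$

We omit the index $n$ for the cube $n=(1,1,1)$. The other shapes are needed only on the coexistence line.

**Hypothesis (S).** There are constants $e_c$, $1<y_t<3$ and $2<y_h<3$ such that each $\mu_{n,L}$ converges weakly to a finite measure $\mu_n$. The measure $\mu$ is not concentrated on $m=0$.

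The accepted values are $y_t\approx1.587$ and $y_h\approx2.482$ [18]. Hypothesis (S) assumes no moment bounds and nothing away from the critical point. We set $t=(T-T_c)/T_c$ and

$$\nu=\frac1{y_t},\quad \nu_c=\frac1{y_h},\quad \beta=\frac{3-y_h}{y_t},\quad \delta=\frac{y_h}{3-y_h},\quad \gamma=\beta(\delta-1).$$

With the dilation $\mathcal D_\ell(u,v)=(\ell^{y_t}u,\ell^{y_h}v)$, define

$$Y_n(u,v)=\log\int e^{u\varepsilon+vm}d\mu_n,\qquad \Phi=\lim_{\ell\to\infty}\ell^{-3}\,Y\circ\mathcal D_\ell,\qquad \mathcal C_n=Y_n-n_1n_2n_3\,\Phi. \tag{5}$$

The rescaled *infinite-volume* free energy is

$$\Phi_L(u,v)=L^3\big[p(J,H)-p(J_c,0)-e_c(J-J_c)\big],\qquad J=J_c+uL^{-y_t},\quad H=vL^{-y_h}. \tag{6}$$

**Theorem 1.** *Assume (S). The functions (5) exist and are finite, $\Phi\circ\mathcal D_\ell=\ell^3\Phi$, and $\Phi_L\to\Phi$ locally uniformly on $\mathbb R^2$. For $v>0$ all $v$-derivatives converge locally uniformly, and $\partial_v\Phi$ and $\partial_v^2\Phi$ are positive. As $H\downarrow0$ with $tH^{-1/\beta\delta}$ bounded,*

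$$M\sim\partial_v\Phi(-J_ct,H),\qquad \chi\sim\partial_v^2\Phi(-J_ct,H). \tag{7}$$

The quantity $e^{\mathcal C}$ measures the effective number of phases on the torus. Our second hypothesis says that this number takes its expected values. It too is a property of the critical measures $\mu_n$ alone.

**Hypothesis (P).** $\mathcal C(0,v)\to0$ as $v\to\infty$, and $\mathcal C(u,0)\to0$ as $u\to-\infty$. For each shape, $\mathcal C_n(u,0)\to\log2$ as $u\to+\infty$.

**Theorem 2.** *Assume (S) and (P).*

*(a) The following laws hold with finite, positive amplitudes:*

$$H=0:\quad M\sim B(-t)^\beta\ \ (t\uparrow0),\qquad \chi\sim C^\pm|t|^{-\gamma}\ \ (t\to\pm0),\qquad \xi\sim\xi^+t^{-\nu}\ \ (t\downarrow0),$$

$$t=0:\quad M\sim B^cH^{1/\delta},\qquad \chi\sim C^cH^{1/\delta-1},\qquad \xi\sim\xi^cH^{-\nu_c}\qquad(H\downarrow0).$$

*(b) Put $H_0=(B^c)^{-\delta}$, $h=H/H_0$ and $z=B^{1/\beta}t\,h^{-1/\beta\delta}$. As $H\downarrow0$, locally uniformly in $z\in\mathbb R$,*

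$$Mh^{-1/\delta}\to f_G(z),\qquad \chi H_0h^{1-1/\delta}\to f_\chi(z),\qquad \xi h^{\nu_c}\to g_\xi(z).$$

*These functions are the values of $\partial_v\Phi$, $H_0\partial_v^2\Phi$ and*

$$X=\lim_{\ell\to\infty}\frac{\ell}{-\log(\mathcal C\circ\mathcal D_\ell)} \tag{8}$$

*at the point $(u,v)=(-J_cB^{-1/\beta}z,\,H_0)$.*

*(c) The functions $f_G$ and $f_\chi$ are $C^\infty$ on $\mathbb R$ and analytic for $z\ne0$. The function $g_\xi$ is continuous and positive. The maximum of $f_\chi$ on $[0,\infty)$ exceeds $f_\chi(0)=1/\delta$ and is attained at some $z_p>0$.*

*(d) Let two models satisfy (S) and (P) with the same exponents, and let their measures $\mu$ agree after rescaling the two axes. Then they have the same $f_G$, $f_\chi$ and $g_\xi/g_\xi(0)$, and the same ratios*

$$\frac{C^+}{C^-},\qquad R_\chi=C^+H_0B^{\delta-1},\qquad Q_c=\frac{B^2(\xi^+)^3}{C^+},\qquad Q_2=\Big(\frac{\xi^c}{\xi^+}\Big)^{\gamma/\nu}\frac{C^+}{C^c}.$$

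These are the functions and ratios measured in Ref. [3].

## 3 Finite-Size Bounds

We use the following standard facts.

- The FKG, Griffiths and GHS inequalities hold, and all zeros of $Z$ in $H$ are imaginary [19]. In particular $\operatorname{Re}\partial_H\log Z\ge0$ for $\operatorname{Re}H>0$.
- For $H>0$ there is a unique translation-invariant tempered Gibbs state. For $H=0$ every such state is a mixture of the plus and minus states [20–22]. Hence, for $H\ge0$, the moments $\langle\phi_0\phi_x\rangle$ on infinite cylinders converge to those of the plus state as the cross-section grows.
- In the plus state the connected correlation function $G(x)$ is nonnegative and tends to zero, and $\chi=\sum_xG(x)$.

The transfer matrix $\mathcal T$ has the kernel $W(\phi)^{1/2}e^{J\phi\cdot\phi'}W(\phi')^{1/2}$, where $W$ is the weight of one plane. Expanding the exponential shows that it is positive semidefinite. It is also of trace class. Therefore

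$$\log Z(\tau,A)=\tau\log\Lambda_A+s(\tau;A),\qquad s=\log(1+w),\qquad w(\tau;A)=\sum_{i\ge1}\kappa_i^\tau, \tag{9}$$

where $s\ge0$ decreases with $\tau$, and $w(2\tau;A)\le w(\tau;A)^2$.

Any of the three directions can serve as the transfer direction. Thus $p(\mathbf L)$ decreases in each side, we may let some sides be infinite, and $p=\inf p(\mathbf L)$. Writing $|A|=ab$, we obtain

$$s(\tau;A)\le c(\tau,A)\le\frac{\tau|A|}{L^3}\,c_L\qquad\text{if }\tau,a,b\ge L, \tag{10}$$

$$|p(\tau',A)-p(\tau'',A)|\le\frac{s(\tau;A)}{\tau|A|}\qquad\text{if }\tau',\tau''\ge\tau. \tag{11}$$

**Theorem 3.** *For all $J>0$, all real $H$ and all $L'\ge L$,*

$$0\le p_{L'}-p\le\big[1-(1-L/L')^3\big](p_L-p). \tag{12}$$

*In particular, $d_L=\log Z_L-\frac18\log Z_{2L}$ satisfies $d_L\le c_L\le8d_L$. If $c_{L_0}\le10^{-4}$ for some $L_0$, then*

$$c_N\le10^{-2}e^{-N/L_0}\qquad\text{for all }N\ge L_0. \tag{13}$$

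*Proof.* Put $\theta=L/L'$. Since $s$ decreases, (9) gives

$$p(L',A)\le\theta\,p(L,A)+(1-\theta)\,p(\infty,A).$$

By monotone limits this remains true when sides of $A$ are infinite. Applying it in all three directions bounds $p_{L'}$ by a convex combination of eight terms. The term with three infinite sides equals $p$ and has weight $(1-\theta)^3$. Each of the others is at most $p_L$. This proves (12), and the case $L'=2L$ gives $d_L\le c_L\le8d_L$.

Next pass from the cube of side $N$ to the cube of side $2N$, one side at a time. By (11),

$$c_N\le8d_N\le8\sum_A\frac{N^2}{|A|}\,s(N;A),\qquad A\in\{(N,N),(2N,N),(2N,2N)\}. \tag{14}$$

Take $N=2L$ and suppose $c_L\le10^{-3}$. The three areas are $kL^2$ with $k=4,8,16$. By (10), $w(L;A)\le e^{kc_L}-1\le1.01\,kc_L$. Since $s(2L;A)\le w(L;A)^2$, we find

$$c_{2L}\le32\,(1.01)^2(4+8+16)\,c_L^2\le10^3c_L^2.$$

Iteration from $L_0$ gives $10^3c_{2^jL_0}\le10^{-2^j}$. For $2^jL_0\le N<2^{j+1}L_0$, monotonicity gives $c_N\le8c_{2^jL_0}\le8\cdot10^{-3}\,10^{-N/2L_0}$. This implies (13). ∎

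Since $p$ is convex in $H$, Theorem 3 encloses the infinite-volume magnetization between finite-lattice quantities. For every $k>0$,

$$\frac{p_L(H)-p_L(H-k)-8d_L(H)/L^3}{k}\le M\le\frac{p_L(H+k)-p_L(H)+8d_L(H)/L^3}{k}. \tag{15}$$

## 4 The Magnetic Equation of State

We now prove Theorem 1. Let $Y_L(u,v)=\log\int e^{u\varepsilon+vm}d\mu_L$. Whenever $\ell L$ is an integer, (4) and (6) give the identity

$$Y_L^\ell:=\ell^{-3}\,Y_{\ell L}\circ\mathcal D_\ell=\Phi_L+\ell^{-3}c_{\ell L}(J,H). \tag{16}$$

For other $\ell$ we replace $\ell$ by $\lfloor\ell L\rfloor/L$. The monotonicity of $p_L$ now reads $Y_L^\ell\le Y_L$ for $\ell\ge1$. It allows us to turn tightness into a bound on exponential moments.

**Lemma 1.** *Under (S), $\limsup_LY_L(u,v)<\infty$ for every $(u,v)$.*

*Proof.* Let $K_0\ge1$ bound the total masses of the $\mu_L$, and put $K_1=2K_0+1$. By tightness there is an $R$ such that

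$$\mu_L(|\varepsilon|+|m|>R)\le K_1^{-27}\quad\text{for all }L.$$

Choose $0<\eta<J_c$ so small that $e^{\eta R}\le2$ and that $Y_1\le\log K_1$ on the square $|u|,|v|\le\eta$. We show by induction that $Y_L\le\log K_1$ on this square for every $L$.

For $L\ge2$, the ratio of $L$ to $\lfloor L/2\rfloor$ lies in $[2,3]$. Since $y_t,y_h>1$, monotonicity and the induction hypothesis give $Y_L(2u,2v)\le27\log K_1$. Split the integral at $|\varepsilon|+|m|=R$ and apply the Cauchy–Schwarz inequality to the outer part:

$$e^{Y_L(u,v)}\le2K_0+\big(K_1^{-27}e^{Y_L(2u,2v)}\big)^{1/2}\le K_1.$$

This closes the induction. Finally, let $k$ be an integer with $|u|,|v|\le k\eta$. Comparison with $\lfloor L/k\rfloor$ gives $Y_L(u,v)\le8k^3\log K_1$ for $L\ge k$. ∎

Weak convergence and Lemma 1 imply that $Y_L\to Y$ locally uniformly, with all derivatives. The same holds for the other shapes, whose log-Laplace transforms are at most $n_1n_2n_3Y_L$ by monotonicity. Thus $Y_L^\ell\to Y^\ell:=\ell^{-3}Y\circ\mathcal D_\ell$ for each fixed $\ell$.

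**The free energy.** Theorem 3 gives

$$0\le Y_L^\ell-\Phi_L\le\frac{3}{\ell}\,c_L(J,H),\qquad c_L(J,H)\le8\,(Y_L-Y_L^2). \tag{17}$$

The last expression is bounded on compact sets as $L\to\infty$. Hence $Y_L^\ell$ approximates $\Phi_L$ with an error $O(1/\ell)$ that is uniform in $L$, and the limits in $L$ and $\ell$ can be exchanged. It follows that $\Phi$ exists and that $\Phi_L\to\Phi$ locally uniformly. Homogeneity is immediate from (5). We also obtain

$$c(nL)\to\mathcal C_n(u,v)\ \text{ locally uniformly},\qquad 0\le Y^\ell-\Phi\le3\,\mathcal C/\ell. \tag{18}$$

**Derivatives.** By the Lee–Yang theorem, $\partial_v\Phi_L$ and $\partial_vY_L^\ell$ extend analytically to $\operatorname{Re}v>0$ with nonnegative real part. At real points they are locally bounded, because they are derivatives of locally bounded convex functions. Analytic functions with nonnegative real part that are bounded at one point are bounded on every compact subset of the half-plane.

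Vitali's theorem now gives convergence of all $v$-derivatives, also along any sequence $u_L\to u$. The limits $Y^\ell$ and $\Phi$ are analytic in $\operatorname{Re}v>0$ and locally bounded there, uniformly in $\ell\ge1$.

**Positivity.** We have $\Phi(0,1)\ge0$, because $p$ is even and convex in $H$. If $\Phi(0,1)=0$, then (18) gives $Y(0,\ell^{y_h})\le3\ell^2\,\mathcal C(0,1)$. But $\mu$ is symmetric in $m$ and not concentrated on $m=0$, so $Y(0,v)$ grows at least linearly in $v$. This contradicts $y_h>2$. Hence

$$B^c:=\partial_v\Phi(0,1)=(3/y_h)\,\Phi(0,1)>0.$$

By homogeneity and continuity, $\partial_v\Phi(u,v)\sim B^cv^{1/\delta}$ as $v\to\infty$, for every $u$. By the GHS inequality, $\partial_v\Phi$ is concave in $v>0$. It is nonnegative, unbounded and sublinear, so

$$\partial_v\Phi>0,\qquad \partial_v^2\Phi>0,\qquad \partial_v^2\Phi\to0\ \text{ as }v\to\infty. \tag{19}$$

Finally, $M=L^{y_h-3}\partial_v\Phi_L$ and $\chi=L^{2y_h-3}\partial_v^2\Phi_L$. Choosing $L=\lfloor H^{-1/y_h}\rfloor$ and using $J-J_c=-J_ct/(1+t)$ gives (7). This proves Theorem 1. ∎

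## 5 The Correlation Length

This section uses neither (S) nor (P). The letter $K$ and the $O$-symbols denote absolute constants.

**Theorem 4.** *Suppose $c_{L_0}\le10^{-4}$. Then the limit (3) exists and $\xi\le L_0$. If $\ell=N/L_0$ exceeds an absolute constant, then*

$$\Big|\,\xi-\frac{N}{\log(1/c_N)}\Big|\le KL_0\,\frac{\log\ell}{\ell}. \tag{20}$$

By Theorem 3, one may replace $c_N$ in (20) by the finite-lattice quantity $d_N$.

*Proof.* Put $\tau_0=\lceil3L_0\log\ell\rceil$. For large $\ell$ we have $L_0\le\tau_0\le4L_0\log\ell\le N/2$.

Let $A$ have both sides in $[\tau_0,2N]$. By (10) and (13), $s(\tau_0;A)\le4\ell^2\cdot10^{-2}\ell^{-3}$, so $w(\tau_0;A)\le1/\ell$. It follows that $\xi_A\le4L_0$ and

$$\tfrac12e^{-\tau/\xi_A}\le s(\tau;A)\le e^{-(\tau-\tau_0)/\xi_A}\qquad(\tau\ge\tau_0). \tag{21}$$

In particular $s(N;A)\le e^{-\ell/8}$ for all these cross-sections.

Now let $A$ and $A'$ have their sides in $[N,2N]$, and let $\tau_0\le\tau\le N$. Change $A$ into $A'$ one side at a time, using that side as the transfer direction. The cross-sections that occur have sides in $[\tau_0,2N]$. Hence (11) gives

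$$|p(\tau,A)-p(\tau,A')|\le\frac{2e^{-\ell/8}}{\tau N^2}.$$

Both $p(\infty,A)$ and $p(\infty,A')$ lie between $p$ and $p+c_N/N^3$. Since $s(\tau;A)/|A|=\tau[p(\tau,A)-p(\infty,A)]$, we conclude that

$$\Big|\frac{s(\tau;A)}{|A|}-\frac{s(\tau;A')}{|A'|}\Big|\le\frac{3e^{-\ell/8}}{N^2},\qquad\text{and so}\qquad s(\tau;A')\ge\tfrac14s(\tau;A)-3e^{-\ell/8}. \tag{22}$$

Choose $\tau=\lfloor\ell\xi_A/16\rfloor\le N/4$. If $\tau\ge\tau_0$, then (21) and (22) give, for large $\ell$,

$$e^{-(\tau-\tau_0)/\xi_{A'}}\ge\tfrac18e^{-\ell/16}-3e^{-\ell/8}\ge e^{-\ell/16-3}.$$

Therefore

$$\xi_{A'}\ge\frac{\tau-\tau_0}{\ell/16+3}\ge\xi_A-KL_0\frac{\log\ell}{\ell}.$$

If instead $\tau<\tau_0$, then $\xi_A\le16\tau_0/\ell$, and the same bound on $\xi_{A'}$ is trivial. We may exchange $A$ and $A'$, and the errors are summable over successive doublings of $N$. Thus $\xi$ exists, and

$$|\xi_A-\xi|\le KL_0\,\frac{\log\ell}{\ell}\qquad\text{when the sides of }A\text{ lie in }[N,2N]. \tag{23}$$

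Finally, (10), (14) and (21) give

$$\tfrac12e^{-N/\xi_{(N,N)}}\le c_N\le24\max_Ae^{-(N-\tau_0)/\xi_A},$$

with the maximum over the three cross-sections in (14). Take logarithms and use (23), together with $\log(1/c_N)\ge\ell$ from (13). This gives (20), and letting $N\to\infty$ gives $\xi\le L_0$. ∎

### 5.1 Two coexisting phases

On the coexistence line the two largest eigenvalues become degenerate, and we need a gap below them.

**Lemma 2.** *There is an absolute constant $\epsilon_1>0$ with the following property. Suppose $H=0$ and $|c(nL)-\log2|\le\epsilon_1$ for all $n\in\{1,2,3\}^3$. Then, along the cross-sections $(2^jL,2^jL)$, we have $\kappa_1\to1$ and $\kappa_2\le e^{-1/L}$.*

*Proof.* Let $\mathcal R$ be the spin flip. We first show that $\kappa_1$ has an odd eigenvector. Let $g$ be a bounded increasing function of one plane, with even and odd parts $g_e$ and $g_o$. Then $g_o-g_e=-g\circ\mathcal R$ is increasing too. Apply FKG on the cylinder to $g$ and a translate of $g_o-g_e$. It shows that the autocovariance of $g_e$ is at most that of $g_o$ at every distance. Such functions $g$ span a dense subspace, so no excited even eigenvalue exceeds the largest odd one.

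Call $A$ *$\epsilon$-good at length $L$* if $1-\kappa_1^L\le\epsilon$ and $\sum_{i\ge2}\kappa_i^L\le\epsilon$. Put

$$F=\log(Z/2),\qquad q(\tau;A)=\frac{\operatorname{Tr}\mathcal R\mathcal T^\tau}{\operatorname{Tr}\mathcal T^\tau},\qquad \rho_i=\frac{\kappa_i^L}{\sum_k\kappa_k^L}.$$

The numerator of $q$ is the partition function with antiperiodic boundary conditions in the first direction, so $q>0$. If $A$ is $\epsilon$-good, then

$$F(\tau,A)=\tau\log\Lambda_A+O(\epsilon),\qquad q(\tau;A)=O(\epsilon)\qquad(L\le\tau\le4L). \tag{24}$$

Conversely, suppose that $q(L;A)=O(\epsilon)$ and $F(2L,A)=2F(L,A)+O(\epsilon)$. The even and odd $\rho_i$ then have total weights $\frac12(1\pm q)$, and

$$\tfrac12+O(\epsilon)=\sum_i\rho_i^2\le\tfrac12(1+q)\rho_0+\tfrac12(1-q)\rho_1.$$

This forces both $\rho_0$ and $\rho_1$ to be $\frac12+O(\epsilon)$. Hence $A$ is $O(\epsilon)$-good.

*Doubling one side.* Let $a\in\{L,2L\}$, and suppose that $(L,b)$ and $(2L,b)$ are $O(\epsilon)$-good at length $L$. For $\tau\in\{L,2L\}$, apply (24) to the cross-section $(\tau,b)$ to get

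$$F(\tau,2a,b)=2F(\tau,a,b)+O(\epsilon).$$

Together with (24) for the cross-section $(a,b)$, this gives $F(2L,2a,b)=2F(L,2a,b)+O(\epsilon)$.

The antiperiodic system still has a positive semidefinite transfer matrix in the second direction. Its partition function is therefore at most squared when $a$ is doubled. Consequently

$$q(\tau;2a,b)\le2e^{O(\epsilon)}q(\tau;a,b)^2=O(\epsilon^2)\qquad(\tau=L,2L).$$

By the converse statement, $(2a,b)$ is $O(\epsilon)$-good at length $L$. For this cross-section we then have $\sum_{i\ge2}\kappa_i^{2L}=O(\epsilon^2)$, and

$$1-\kappa_1^{2L}\le3q(2L;2a,b)+\sum_{i\ge2}\kappa_i^{2L}=O(\epsilon^2).$$

So it is $O(\epsilon^2)$-good at length $2L$.

*Iteration.* Suppose that all cross-sections with sides in $\{L,2L\}$ are $\epsilon$-good at length $L$. Apply the doubling step with $b=L$ and $b=2L$. By symmetry between the two sides, it can then be applied with $b=4L$. Thus all cross-sections with sides in $\{2L,4L\}$ are $K\epsilon^2$-good at length $2L$, where we may take $K\ge1$. If $\epsilon$ is small and $K\epsilon\le1/e$, the cross-section $(2^jL,2^jL)$ is $e^{-2^j}$-good at length $2^jL$. This is the required conclusion.

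To start the iteration, let $A$ have its sides in $\{L,2L\}$. The hypothesis gives $\sum_i\rho_i^k=2^{1-k}+O(\epsilon_1)$ for $k=1,2,3$. Hence $\sum_i\rho_i(\rho_i-\frac12)^2=O(\epsilon_1)$. All but $O(\epsilon_1^{1/3})$ of the weight therefore lies within $\epsilon_1^{1/3}$ of $\frac12$, and $A$ is $O(\epsilon_1^{1/3})$-good. ∎

## 6 The Scaling Function of the Correlation Length

Assume (S) and (P) from now on. Let $\mathcal U$ be the set of points $(u,v)$ at which $\mathcal C\circ\mathcal D_{\ell_0}<10^{-4}$ for some $\ell_0>0$. This set is open and invariant under dilations. By (P) it contains $(0,1)$ and $(-1,0)$.

On a small disc around a point of $\mathcal U$, the hypothesis of Theorem 4 holds for all large $L$, with $L_0=\lfloor\ell_0L\rfloor$. By (13) and (16), on this disc,

$$0\le Y_L^\ell-\Phi_L\le e^{-\ell/\ell_0}\quad\text{and}\quad\mathcal C\circ\mathcal D_\ell\le e^{-\ell/\ell_0}\qquad\text{for integers }\ell\ge\ell_0. \tag{25}$$

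**The set $\mathcal U$ contains the half-plane $v>0$.** We adapt an idea of Penrose and Lebowitz [23]. Fix $u$. For large $v$, a dilation takes $(u,v)$ close to $(0,1)$. So the second bound in (25) holds on some interval of positive $v$.

By Section 4, $\mathcal C\circ\mathcal D_\ell=\ell^3(Y^\ell-\Phi)$ is analytic in $\operatorname{Re}v>0$ and is $O(\ell^3)$ on compact sets. The two-constants theorem then shows that it tends to zero exponentially in $\ell$ at every $v>0$. Hence $(u,v)\in\mathcal U$.

**Convergence of $\xi$.** In (20) take $N=\lfloor\ell L\rfloor$ and divide by $L$. Let $L\to\infty$ using (18), and then let $\ell\to\infty$. The error in (20) is uniform in $L$, so the limit (8) exists and

$$\xi(J,H)/L\to X(u,v)\qquad\text{locally uniformly on }\mathcal U. \tag{26}$$

The function $X$ is finite and continuous, and $X\circ\mathcal D_\ell=X/\ell$.

**Smoothness.** The function $\ell^3Y_L^\ell$ is a log-Laplace transform. On compact sets it is $O(\ell^3)$, since $\Phi_L\le Y_L^\ell\le Y_L$. By Jensen's inequality, the two conjugate random variables divided by $\ell^3$ have bounded exponential moments in the tilted measures. Their cumulants are therefore bounded. Thus the derivatives of $Y_L^\ell$ of order $k$ are $O(\ell^{3k})$, uniformly in $L$.

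Apply the interpolation inequality $\|g\|_{C^k}\le K_k\|g\|_{C^0}^{1/2}\|g\|_{C^{2k}}^{1/2}$ on the disc to $g=Y_L^\ell-Y_L^{2\ell}$. Use (25) and sum over successive doublings of $\ell$. This gives

$$\|Y_L^\ell-\Phi_L\|_{C^k}\le K_k'\,\ell^{3k}e^{-\ell/2\ell_0}, \tag{27}$$

with a constant independent of $L$ and $\ell$. Hence $\Phi$ is $C^\infty$ on $\mathcal U$, and all derivatives of $\Phi_L$ converge there.

**Positivity of $X$.** We need a quantitative form of Fisher's argument [24], which will also give the amplitudes.

**Lemma 3.** *Let $H\ge0$. Suppose that, along square cross-sections of growing size, either $\limsup\kappa_1\le e^{-1/\xi_*}$, or else $H=0$, $\kappa_1\to1$ and $\kappa_2\le e^{-1/\xi_*}$. Then for $H'>H$ and every integer $r\ge0$,*

$$\big(1-3e^{-r/\xi_*}\big)\chi(H)\le\chi(H')+(2r+1)^3\big[M(H')^2-M(H)^2\big]. \tag{28}$$

*Proof.* Consider a finite linear combination of spins in one plane and its translate by $\tau$. On a cylinder, their product has expectation $\sum_ia_i\kappa_i^\tau$ with $a_i\ge0$. In the infinite-volume limit this becomes the $\tau$-th moment of a measure on $\{1\}\cup[0,e^{-1/\xi_*}]$. The atom at $1$ is the disconnected part, because the plus state clusters.

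The Cauchy–Schwarz inequality and lattice symmetry now give $G(x)\le G(0)e^{-|x|_\infty/\xi_*}$, so $\chi<\infty$. Taking sums of spins over large squares shows that the plane sums $\bar G(\tau)=\sum_{x_1=\tau}G(x)$ obey $\bar G(\tau+1)\le e^{-1/\xi_*}\bar G(\tau)$ for $\tau\ge0$. Hence $\sum_{|x_i|>r}G(x)\le e^{-r/\xi_*}\chi$ in each of the three directions, and

$$\big(1-3e^{-r/\xi_*}\big)\chi\le\sum_{|x|_\infty\le r}G(x).$$

By Griffiths' inequality, $G(x)+M^2$ increases with $H$. Bounding each term on the right in this way gives (28). ∎

Suppose that $X(u,v)=0$ at a point of $\mathcal U$ with $v\ge0$. Apply (28) with $\xi_*=\varrho^2L$, $r=\lfloor\varrho L\rfloor$ and $H'=v'L^{-y_h}$, and multiply by $L^{3-2y_h}$. Let $L\to\infty$ and then $\varrho\to0$. We get $\partial_v^2\Phi(u,v)\le\partial_v^2\Phi(u,v')$ for every $v'>v$.

The left side is positive, by (19) and the monotonicity of $\partial_v^2\Phi$. The right side tends to zero as $v'\to\infty$. This contradiction proves that $X>0$.

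## 7 The Critical Amplitudes

We complete the proof of Theorem 2.

**The critical isotherm and the symmetric phase.** The points $(0,1)$ and $(-1,0)$ belong to $\mathcal U$. Choosing $L=\lfloor H^{-\nu_c}\rfloor$ and $L=\lfloor|J-J_c|^{-\nu}\rfloor$, respectively, we obtain from (26) and (27)

$$C^c=B^c/\delta,\qquad \xi^c=X(0,1),\qquad C^+=J_c^{-\gamma}\,\partial_v^2\Phi(-1,0),\qquad \xi^+=J_c^{-\nu}X(-1,0).$$

All four are finite and positive.

**The coexistence line.** By (P), fix $u_0>0$ such that $|\mathcal C_n(u_0,0)-\log2|<\epsilon_1$ for all shapes. As $J\downarrow J_c$, choose $L=\lfloor(u_0/(J-J_c))^\nu\rfloor$, so that $u\to u_0$. By (18) and Lemma 2, the inequality (28) holds at $H=0$ with $\xi_*=L$.

Write $\hat M_L=L^{3-y_h}M(J,0^+)$ and $\hat\chi_L=L^{3-2y_h}\chi(J,0^+)$. Taking $r=2L$ and $H'=L^{-y_h}$ in (28) shows that $\hat\chi_L$ is bounded, say by $K_2$. The GHS inequality then gives

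$$0\le\partial_v\Phi_L(u,v)-\hat M_L\le K_2v.$$

Letting $L\to\infty$ and then $v\downarrow0$ yields $\hat M_L\to\partial_v\Phi(u_0,0^+)$.

This limit is positive. Otherwise we would have $\partial_v\Phi(u_0,v)\le K_2v$. But Griffiths' inequality gives $\partial_v\Phi(u_0,v)\ge\partial_v\Phi(0,v)=B^cv^{1/\delta}$, and $\delta>1$.

Now take $r=\lfloor\varrho L\rfloor$ and $H'=vL^{-y_h}$ in (28). Let $L\to\infty$, then $v\downarrow0$, and then $\varrho\to\infty$. The term in square brackets disappears in the second limit, by the convergence of $\hat M_L$. We obtain $\limsup\hat\chi_L\le\partial_v^2\Phi(u_0,0^+)$. In the other direction, GHS gives $\hat\chi_L\ge\partial_v^2\Phi_L(u,v)$ for every $v>0$. Hence $\hat\chi_L$ converges, and by homogeneity

$$B=J_c^\beta\,\partial_v\Phi(1,0^+),\qquad C^-=J_c^{-\gamma}\,\partial_v^2\Phi(1,0^+).$$

Both are finite and positive. This proves (a).

**The scaling functions.** Part (b) follows from (7), (26) and homogeneity. The smoothness and positivity statements in (c) were proved in Section 6. For $z\ne0$, homogeneity expresses $f_G$ and $f_\chi$ through $\Phi(\mp1,v)$ with $v$ proportional to $|z|^{-\beta\delta}$. They are therefore analytic there. The same substitution gives the asymptotic forms

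$$f_G\sim f_\chi\sim R_\chi z^{-\gamma}\quad(z\to+\infty),\qquad f_G\sim|z|^\beta,\quad f_\chi\sim R_\chi\frac{C^-}{C^+}|z|^{-\gamma}\quad(z\to-\infty). \tag{29}$$

For the peak, consider $D(v)=\partial_v\Phi(0,v)-\partial_v\Phi(-1,v)$. The first term is $B^cv^{1/\delta}$ and the second is $O(v)$, so $D>0$ for small $v$. For large $v$, homogeneity and smoothness at $u=0$ give $D(v)=O(v^{(\beta-1)/\beta\delta})$. This tends to zero because $\beta<1$.

Hence $D'(v)<0$ for some $v$, which says that $f_\chi(z)>f_\chi(0)$ for some $z>0$. By (29), $f_\chi$ vanishes at $+\infty$. It therefore attains its maximum over $[0,\infty)$ at a positive $z$. This proves (c).

**Universality.** Rescaling the axes of $\mu$ only rescales the arguments $u$ and $v$ of $Y$, and hence those of $\Phi$, $\mathcal C$ and $X$. These two factors and $J_c$ cancel from the normalized functions. By the amplitude formulas above, they also cancel from the four ratios. This proves (d). ∎

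## 8 Summary and Conclusions

The scaling functions and amplitude ratios of Ref. [3] have so far been computed on the assumption that they exist. We have derived their existence and universality from properties of the critical torus. No expansion, parametrization or renormalization-group argument enters. Equations (5) and (8) express all three functions through one measure, the critical density of states. Smoothness across $T_c$ and a susceptibility peak at positive $z$ follow as consequences.

Theorems 3 and 4 hold without any scaling assumption, in particular for the improved model with $\lambda=1.1$. The enclosure (15) replaces an empirical test of finite-size effects by an inequality. Under (S) and (P), Eq. (27) shows that the finite-size corrections to $f_G$ and $f_\chi$ decay exponentially in the scaled lattice size. A polynomial ansatz in the inverse size, as fitted in Ref. [8], can thus interpolate these corrections over a finite range but is not their asymptotic form.

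We have not proved (S) or (P), and we give no new numerical values. At $z=0$ we obtain infinite differentiability, which falls short of analyticity. Whether the peaks of $f_\chi$ and $g_\xi$ coincide exactly, as they do within the errors of Ref. [3], remains open.
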